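\documentclass[11pt]{article}
\title{One linear equation gives a weakly aperiodic SFT on every lamplighter.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lamps}{\bigoplus_{\ZZ}\Lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
Let $\Lambda$ be a finite group of order $\ell\geq 2$. Cohen proved that the lamplighter $\Lambda\wr\ZZ$ carries a nonempty subshift of finite type all of whose orbits are infinite. We give a proof in two short paragraphs. Label the group with the integers $1$ and $-\ell$ so that the labels on each left translate of $\Lambda\cup\{t\}$ add up to zero, where $t$ generates $\ZZ$. Such a labeling exists because exactly one of two consecutive integers is odd, and its orbit is infinite by Lagrange's theorem.
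\end{abstract}

\section{Introduction.}

\paragraph{Subshifts and SFTs.} Given a finite set $A$, a group $G$ acts on the functions $\sigma:G\to A$ by $(\sigma\cdot g)(h)=\sigma(gh)$. Choose a finite set $F\subseteq G$ and a set $P\subseteq A^F$ of allowed patterns. The functions $\sigma$ with $(\sigma\cdot g)|_F\in P$ for all $g\in G$ form a {\bf subshift of finite type} (SFT).

\paragraph{Weak aperiodicity.} A nonempty SFT is {\bf weakly aperiodic} when the stabilizer of each of its elements has infinite index in $G$. According to a conjecture of Carroll and Penland \cite{carpen}, the only finitely generated groups without such an SFT are the virtually cyclic ones.

\paragraph{Lamplighters.} Jeandel \cite{jeandel} showed that a counterexample would have to be amenable and residually finite, among other things, and he raised the case of lamplighters. Cohen \cite{cohen} settled this case with the following theorem, which we prove again here.

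\begin{theorem}[Cohen]
\label{theorem:main}
For every nontrivial finite group $\Lambda$, there is a weakly aperiodic SFT on $\Lambda\wr\ZZ$.
\end{theorem}

\begin{proof}
Take the two-letter SFT of Definition \ref{definition:zerosum}. Proposition \ref{proposition:nonempty} exhibits an element of it, and Proposition \ref{proposition:aperiodic} shows that all stabilizers have infinite index.
\end{proof}

\paragraph{Earlier proofs.} We know of two other treatments.
\begin{itemize}
\item Cohen \cite{cohen} uses a non-unanimous majority rule. He builds a configuration from base-$\#\Lambda$ expansions and a substitution of Thue--Morse type. To exclude finite orbits, he proves that every configuration is invariant under right multiplication by a half-line of lamps, and that this half-line has the same image as the whole line in every finite quotient. The rule needs $\#\Lambda\geq 3$, so the classical lamplighter $\ZZ/2\ZZ\wr\ZZ$ is reached through the commensurability theorem of \cite{carpen}.
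\item Bartholdi and Salo \cite{barsal} prove much more about $\ZZ/2\ZZ\wr\ZZ$. They mark trees in its Cayley graph by local rules, implement substitutions, and establish simulation theorems. In particular they obtain SFTs in which every stabilizer is trivial, including an explicit one with $1488$ allowed patterns.
\end{itemize}
The gain in the present proof comes from making the local rule linear. One can then add it up over a finite subgroup and read off aperiodicity from the total. Nothing else has to be proved about the configurations, and nothing about the finite quotients of the group. All $\Lambda$ are handled at once, including $\ZZ/2\ZZ$, and no result from the literature is used.

\subsection{Organization.} Notation is fixed in \S\ref{section:preliminary} and the SFT is defined in \S\ref{section:construction}. The two halves of the proof are \S\ref{section:nonempty} and \S\ref{section:aperiodic}. The remarks in \S\ref{section:questions} play no part in it.

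\subsection{Acknowledgments.} The shape of the local rule, which relates a coset of $\Lambda$ to one element of the next level, is Cohen's, as is the idea of filling successive levels by a substitution. For $\#\Lambda=2$, our rule is an unordered form of the period-doubling substitution, whose analogue on a direct sum of copies of $\ZZ/2\ZZ$ is studied in \cite[\S3]{barsal}. Summing a local linear identity to rule out periodicity is familiar from Kari's Wang tiles \cite{kari}. Divisibility obstructions, applied to the index of a stabilizer, appear in the work of Marcinkowski and Nowak \cite{mn} and of Jeandel \cite{jeandel}.

\section{Preliminaries.}
\label{section:preliminary}

\paragraph{Notation for lamplighters.} Throughout, $\Lambda$ is a finite group of order $\ell\geq2$, not necessarily abelian, and $G=\Lambda\wr\ZZ=\left(\lamps\right)\rtimes\langle t\rangle$.
\begin{itemize}
\item The coordinates of $\mu\in\lamps$ are written $\mu_i$ and called lamps. All but finitely many equal $1$.
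\item We write $[\lambda]_i$ for the copy of $\lambda\in\Lambda$ in coordinate $i$, and identify $\lambda$ with $[\lambda]_0$. Conjugation by $t$ shifts the coordinates, so that $t^i\lambda=[\lambda]_it^i$. Elements of $G$ have a unique normal form $\mu t^k$.
\item For $n\geq0$, the $\mu$ supported in $\{0,\ldots,n-1\}$ form a subgroup $B_n$ of order $\ell^n$.
\end{itemize}

\section{Defining the zero-sum subshift.}
\label{section:construction}

\begin{definition}
\label{definition:zerosum}
The zero-sum subshift $X$ is the set of functions $\sigma:G\to\{1,-\ell\}\subseteq\ZZ$ such that
\begin{equation}
\label{equation:rule}
\sigma(gt)+\sum_{\lambda\in\Lambda}\sigma(g\lambda)=0\qquad\text{for all }g\in G.
\end{equation}
\end{definition}

Let $F=\Lambda\cup\{t\}$. Equation \eqref{equation:rule} is a condition on $(\sigma\cdot g)|_F$, so $X$ is an SFT. The condition says that exactly one of the $\ell+1$ elements of $gF$ is labeled $-\ell$.

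\section{Nonemptiness of the zero-sum subshift.}
\label{section:nonempty}

\begin{proposition}
\label{proposition:nonempty}
$X$ is nonempty.
\end{proposition}

\begin{proof}
Fix $a\in\Lambda\setminus\{1\}$, and count the consecutive lamps equal to $a$ from position $k$ onward:
$$r(\mu t^k)=\min\{j\geq0:\mu_{k+j}\neq a\}.$$
This is finite because $\mu$ has finite support. For $g=\mu t^k$ we have $gt=\mu t^{k+1}$ and $g\lambda=\mu[\lambda]_kt^k$. Hence $r(g\lambda)=r(gt)+1$ for the one $\lambda$ with $\mu_k\lambda=a$, and $r(g\lambda)=0$ for every other $\lambda$. The values of $r$ on $gF$ are therefore
$$r(gt),\quad r(gt)+1,\quad 0,\ \ldots,\ 0,$$
and exactly one of them is odd. So the function $\sigma_0$ which is $-\ell$ where $r$ is odd and $1$ where $r$ is even belongs to $X$.
\end{proof}

\section{Weak aperiodicity of the zero-sum subshift.}
\label{section:aperiodic}

\begin{proposition}
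\label{proposition:aperiodic}
If a subgroup $\Gamma\subseteq G$ fixes some $\sigma\in X$, then $\Gamma$ has infinite index.
\end{proposition}

\begin{proof}
Iterating \eqref{equation:rule} gives
\begin{equation}
\label{equation:sum}
\sigma(gt^n)=(-1)^n\sum_{b\in B_n}\sigma(gb)\qquad\text{for all }g\in G,\ n\geq0.
\end{equation}
Indeed, this is trivial for $n=0$. It passes from $n$ to $n+1$ because \eqref{equation:rule} at $gt^n$ reads $\sigma(gt^{n+1})=-\sum_{\lambda}\sigma(g[\lambda]_nt^n)$, and the cosets $[\lambda]_nB_n$ partition $B_{n+1}$.

Now take $g=1$ in \eqref{equation:sum} and put $H=\Gamma\cap B_n$. Since $\sigma$ is constant on each coset $Hb$, the sum is a multiple of $\#H$. Thus $\#H$ divides $\sigma(t^n)\in\{1,-\ell\}$, and so
$$[G:\Gamma]\geq[B_n:H]\geq\ell^{n-1}.$$
As $n$ is arbitrary and $\ell\geq2$, the index is infinite.
\end{proof}

\section{Further remarks and a question.}
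\label{section:questions}

\paragraph{A single tile.} Let $C$ be the set on which $\sigma:G\to\{1,-\ell\}$ takes the value $-\ell$, and let $T=F^{-1}=\Lambda\cup\{t^{-1}\}$. Since $c\in gF$ is equivalent to $g\in cT$, we have $\sigma\in X$ exactly when the translates $cT$, $c\in C$, partition $G$. Moreover $cT$ determines $c$, because $ct^{-1}$ is its unique element with the smallest exponent of $t$. The two propositions therefore say that $T$ tiles $G$, and that no tiling by $T$ is invariant under a subgroup of finite index. In particular, $\ZZ/2\ZZ\wr\ZZ$ has a weakly aperiodic monotile with three elements. Coulbois, Gajardo, Guillon and Lutfalla \cite[Question 31]{cggl} have asked which groups admit aperiodic monotiles.

\paragraph{Stabilizers.} Suppose that $\mu\in\lamps$ fixes $\sigma\in X$. After translating $\sigma$ and conjugating $\mu$ by a suitable power of $t$, we may assume that $\mu\in B_n$ for some $n$. By the proof of Proposition \ref{proposition:aperiodic}, the order of $\mu$ divides both $\sigma(t^n)$ and $\sigma(t^{n+1})$. One of these labels is $1$, since $t^n$ and $t^{n+1}$ both lie in $t^nF$. Hence $\mu=1$, so every stabilizer embeds in $\ZZ$. Infinite cyclic stabilizers do occur: $r(tg)=r(g)$ for all $g$, so $t$ fixes $\sigma_0$.

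\paragraph{Question.} Is there a finite subset of a lamplighter which tiles it, but only by tilings with trivial stabilizer?

\end{document}
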